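\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\Md}{\mathsf{Mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}

\title{Singularity categories of monomial algebras}
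\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the singularity category of every finite dimensional monomial algebra is an orbit category of a finite product of derived categories of type $\bA$. There is one factor for each minimal relation. Orbits are taken under an explicit functor, in general not invertible, which records how the relations overlap. The singularity category is Hom-finite exactly when it is the stable module category of a selfinjective Nakayama algebra, and we compute this algebra. In all cases, the thick subcategories are classified by families of noncrossing partitions.
\end{abstract}

\maketitle

\section{Introduction}
The singularity category $\cd_{sg}(\Lambda)=\cd^b(\md\Lambda)/K^b(\proj\Lambda)$ of an algebra $\Lambda$ goes back to Buchweitz \cite{Buchweitz} and Orlov \cite{Orlov}. For Gorenstein algebras, it agrees with the stable category of Gorenstein projective modules \cite{Buchweitz}. Kalck \cite{Kalck} used this to show that the singularity category of a gentle algebra is a product of orbit categories $\cd^b(k)/[n]$, one for each cycle with full relations.

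Gentle algebras are monomial, quadratic and Gorenstein, and Kalck's theorem has been extended to monomial algebras having one of the last two properties. X.-W.~Chen \cite{Chen2} reduced the quadratic case to algebras with radical square zero, whose singularity categories are semisimple and are described by Leavitt path algebras \cite{Chen1,Smith,CY}. Chen, Shen \& Zhou \cite{CSZ} classified the Gorenstein projective modules over monomial algebras. After work of Lu \& Zhu \cite{LZ}, Honma \& Usui \cite{HU} identified their stable category with that of a selfinjective Nakayama algebra, which settles the Gorenstein case. Nakayama algebras were treated by Shen \cite{Shen}. For a general monomial algebra, the Gorenstein projective modules account for only part of the singularity category, possibly for none of it. Here the only descriptions known to us are those which hold for all algebras: the stabilization of Keller \& Vossieck \cite{KV}, and the dg Leavitt algebras and Leavitt rings of Chen \& Wang \cite{CW1,CW2}.

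In this note, we determine the singularity categories of all finite dimensional monomial algebras (Theorem \ref{T:Main}). A minimal relation of length $l$ contributes a derived category of type $\bA_{l-1}$, an overlap of two relations contributes a functor between two such categories, and $\cd_{sg}(\Lambda)$ is the orbit category under the sum of these functors. We also find the exact range in which a finite answer like Kalck's is possible, and give the answer there. This range contains the gentle, the Gorenstein monomial and the Nakayama algebras. Outside it, new categories appear: there is a monomial algebra of dimension six whose singularity category does not occur in any of the classes above (Example \ref{Ex:New}).

Our proof takes place in abelian categories. We write $\Lambda=kQ/I$ and invert the functor $-\otimes_{kQ}I$ on $\md\Lambda$. This produces a Frobenius category with stable category $\cd_{sg}(\Lambda)$. The idea is that of Chen \& Wang \cite{CW2}, who invert the bimodule of noncommutative $1$-forms; we use Gruenberg's resolution \cite{Gruenberg} instead. The new ingredient is a chain of right ideals of $kQ$ attached to each relation. These chains satisfy a recursion (Lemma \ref{L:Ideals}), which allows us to identify the Frobenius category with an orbit category of graded modules over truncated polynomial rings.

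\section{Definitions and main result}\label{S:Def}
\noindent
Let $k$ be any field, $Q$ a finite quiver and $A=kQ$. Paths are written from left to right and modules are right modules. All categories and functors are $k$-linear. For a path $p$, let $l(p)$ be its length, $e_p$ the idempotent at its end point, and $p_{>x}$ the path obtained by deleting its first $x$ arrows.

We fix a \emph{monomial algebra} $\Lambda=A/I$, so $I$ is an admissible ideal generated by paths. A \emph{relation} is a path in $I$ with no proper subpath in $I$. The relations form a finite set $R$.

\begin{defn}
Let $r,s\in R$. A \emph{link} $v\colon r\to s$ is a non-trivial path $v$ such that $rv$ is a path in which relations occur exactly twice, namely $r$ at the beginning and $s$ at the end. Its \emph{offset} is
\[
d(v)=l(r)+l(v)-l(s)\geq 1,
\]
the number of arrows of $rv$ in front of $s$. The link is an \emph{overlap} if $d(v)<l(r)$.

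The \emph{link quiver} $\Gamma$ has the relations as vertices and the links as arrows. The \emph{overlap quiver} $\Gamma^\circ$ has the same vertices and the overlaps as arrows. Paths in $\Gamma$ are called \emph{walks}, and $|w|$ denotes the number of links in a walk $w$.
\end{defn}

Both quivers are finite, since $I$ is admissible. Overlaps are familiar from the resolutions of Green, Happel \& Zacharia \cite{GHZ} and Anick \cite{Anick}.

\begin{ex}\label{Ex:Running}
The algebra $k\langle a,b\rangle/(b^2,ba,a^3)$ has dimension six. Its overlap quiver is
\[
\xymatrix@C=36pt{ b^2 \ar@(ul,dl)_{b} \ar[r]^{a} & ba \ar[r]^{a^2} & a^3 \ar@(ur,dr)^{a} }
\]
and all four offsets equal one. The link $ba\colon a^3\to ba$ is not an overlap.
\end{ex}

For $l\geq2$, let $\cf_l$ be the category of finite dimensional $\ZZ$-graded $k[t]/(t^l)$-modules, where $\deg t=1$. The following facts are standard, see e.g.~\cite{Happel}.
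\begin{itemize}
\item[(F1)] Every object is a direct sum of \emph{intervals} $M[x,y)=t^xk[t]/t^yk[t]$ with $x\leq y\leq x+l$. An interval is projective (possibly zero) if and only if $x\equiv y$ modulo $l$.
\item[(F2)] $\cf_l$ is a Frobenius category, with stable category $\ul{\cf}_l\cong\cd^b(k\bA_{l-1})$. The Auslander--Reiten translation $\tau$ raises degrees by one.
\item[(F3)] Let $N_{l,n}$ be the selfinjective Nakayama algebra given by an oriented $n$-cycle modulo all paths of length $l$. Reducing degrees modulo $n$ is a functor $U\colon\cf_l\to\md N_{l,n}$. It identifies the triangulated orbit category $\cd^b(k\bA_{l-1})/\tau^n$ with $\ul{\md}\,N_{l,n}$.
\end{itemize}

Let $\phi\colon\ZZ\to\ZZ$ be a weakly increasing map with $\phi(x+l)=\phi(x)+l'$, and put $\phi^\flat(z)=\max\{x\mid\phi(x)\leq z\}$. We define an exact functor $\phi_*\colon\cf_l\to\cf_{l'}$ by $(\phi_*X)_z=X_{\phi^\flat(z)}$, where $t$ acts on this component as $t^{\phi^\flat(z+1)-\phi^\flat(z)}$. Since $\phi(x)\leq z$ is equivalent to $x\leq\phi^\flat(z)$, we have
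\begin{align}\label{E:Push}
\phi_*M[x,y)=M[\phi(x),\phi(y))\qquad\text{and}\qquad(\psi\phi)_*=\psi_*\phi_* .
\end{align}
In particular, $\phi_*$ preserves projectives. This cyclic functoriality in type $\bA$ is well known, compare Dyckerhoff \& Kapranov \cite{DK}.

To a link $v\colon r\to s$ we attach the map
\begin{align}\label{E:phi}
\phi_v\bigl(x+j\,l(r)\bigr)=\max\{x-d(v),0\}+j\,l(s)\qquad(1\leq x\leq l(r),\ j\in\ZZ).
\end{align}
Since $l(r)-d(v)<l(s)$, it is weakly increasing, and
\begin{align}\label{E:Sign}
\phi_v(x)\geq0\ \text{ for }x\geq1,\qquad\qquad\phi_v(x)<0\ \text{ for }x\leq0.
\end{align}
For a walk $w=v_1\ldots v_n$, put $\phi_w=\phi_{v_n}\circ\dots\circ\phi_{v_1}$. We define an exact endofunctor $\Phi$ of
\begin{align}
\cf=\prod_{r\in R}\cf_{l(r)}\qquad\text{by}\qquad(\Phi X)_s=\bigoplus_{v\colon r\to s}\phi_{v*}X_r .
\end{align}
Intervals in the factor $r$ are denoted by $M_r[x,y)$. For $X$ in this factor, $\Phi^nX$ is the direct sum of the $\phi_{w*}X$, where $w$ runs through the walks from $r$ with $|w|=n$. The functor $\Phi$ preserves projectives, so it acts on the stable category $\ul{\cf}$. If $v$ is not an overlap, then $\phi_v(\ZZ)\subseteq l(s)\ZZ$ and $\phi_{v*}$ takes projective values. Hence only the overlaps contribute to the action on $\ul{\cf}$.

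As $\Phi$ need not be invertible, we use Keller's definition of the \emph{orbit category} \cite[Section 5]{Keller}. The category $\cf/\Phi$ has the same objects as $\cf$, and its morphism spaces are the graded spaces
\begin{align}\label{E:Orbit}
\Hom_{\cf/\Phi}(X,Y)=\bigoplus_{i\in\ZZ}\ \varinjlim_n\ \Hom_{\cf}(\Phi^nX,\Phi^{n+i}Y).
\end{align}
To compose two morphisms, one applies powers of $\Phi$ until their representatives are composable. We have $X\cong\Phi X$ in $\cf/\Phi$. The category $\ul{\cf}/\Phi$ is defined in the same way.

Two more pieces of notation are needed for the last part of the theorem. A \emph{chord} at $r\in R$ is a two-element subset $\{x,y\}$ of $\ZZ/l(r)$. For each link $v$ starting at $r$ such that $\{\phi_v(x),\phi_v(y)\}$ is again a chord, we draw an arrow with label $v$ from the first chord to the second. The \emph{chord quiver} $\Delta$ is the full subquiver on those chords at which an infinite path starts. It is finite.

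A \emph{primitive cycle} is a non-trivial closed walk which is not a proper power. We choose one representative in each rotation class. Let $c\colon r\to r$ be such a representative. Let $m(c)$ be the number of periodic points of $\phi_c$ on $\ZZ/l(r)$, and let $B_c\subseteq\ZZ$ be the preimage of the set of these points. Then $\phi_c$ restricts to an order automorphism of $B_c$. So if $\iota\colon\ZZ\to B_c$ is an increasing bijection, there is an integer $n(c)$ with
\begin{align}\label{E:Rotation}
\phi_c(\iota(x))=\iota(x-n(c))\qquad\text{for all }x\in\ZZ.
\end{align}
By \eqref{E:phi} and \eqref{E:Sign}, we have $\phi_c(x)<x$ for $1\leq x\leq l(r)$, and hence $n(c)\geq1$. Let $\cc(\Lambda)$ be the set of representatives $c$ with $m(c)\geq2$. These cycles consist of overlaps.

\begin{ex}\label{Ex:Continued}
In Example \ref{Ex:Running}, we have $\ul{\cf}=\cd^b(k)\times\cd^b(k)\times\cd^b(k\bA_2)$. The first two factors are generated by $X=M_{b^2}[1,2)$ and $Y=M_{ba}[1,2)$, and
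\[
\Phi X=X[1]\oplus Y[1],\qquad\Phi Y=M_{a^3}[0,1),\qquad\Phi=\tau^{-1}\ \text{ on }\cd^b(k\bA_2).
\]
All five chords belong to $\Delta$. The chord at $b^2$ is the source of a loop and of one further arrow.
\end{ex}

We can now state our main result.

\begin{thm}\label{T:Main}
Let $\Lambda$ be a finite dimensional monomial algebra.
\begin{itemize}
\item[(a)] The category $\cf/\Phi$ is abelian and Frobenius, with stable category $\ul{\cf}/\Phi$. The projection $\cf\to\cf/\Phi$ is exact and preserves projectives. There is a triangle equivalence
\begin{align}\label{E:Main}
\cd_{sg}(\Lambda)\ \cong\ \ul{\cf}/\Phi\ =\ \Bigl(\,\prod_{r\in R}\cd^b(k\bA_{l(r)-1})\Bigr)\Big/\,\Phi,
\end{align}
which sends the right ideal $r_{>x}\Lambda$ to $M_r[0,x)$ for $0\leq x\leq l(r)$.
\item[(b)] Up to triangle equivalence, $\cd_{sg}(\Lambda)$ depends only on the abstract quiver $\Gamma^\circ$ together with the numbers $l(r)$ and $d(v)$ attached to its vertices and arrows.
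\item[(c)] The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\cd_{sg}(\Lambda)$ is Hom-finite.
\item[(ii)] $\cd_{sg}(\Lambda)$ is a Krull--Schmidt category.
\item[(iii)] For every $M\in\md\Lambda$, the syzygies $\Omega^iM$ have bounded dimension.
\item[(iv)] Every vertex on an oriented cycle of $\Delta$ is the source of only one arrow of $\Delta$.
\item[(v)] The set $\cc(\Lambda)$ is finite and there is a triangle equivalence
\begin{align}\label{E:Finite}
\cd_{sg}(\Lambda)\ \cong\ \prod_{c\in\cc(\Lambda)}\frac{\cd^b(k\bA_{m(c)-1})}{\tau^{n(c)}}\ =\ \prod_{c\in\cc(\Lambda)}\ul{\md}\,N_{m(c),n(c)}.
\end{align}
\end{itemize}
\end{itemize}
\end{thm}

The proof occupies Section \ref{S:Proof}.

\begin{rem}
Gorenstein monomial algebras satisfy (i) by \cite{Buchweitz}, and Nakayama algebras satisfy (iii). So part (c) contains the fact that these algebras are singularly equivalent to selfinjective Nakayama algebras \cite{HU,Shen}. The passage to periodic points of $\phi_c$ is modelled on the resolution quiver of a Nakayama algebra \cite{Ringel,Shen}. For algebras with radical square zero, a criterion of the same kind as (iv) is due to Chen \cite{Chen1}.
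\end{rem}

\section{Applications and Examples}

\begin{cor}
Let $\Lambda$ and $\Lambda'$ be monomial algebras with triangle equivalent singularity categories, for instance derived equivalent ones. If $\Lambda$ satisfies \textup{(iv)}, then so does $\Lambda'$, and there is a bijection $\cc(\Lambda)\to\cc(\Lambda')$ preserving $m$ and $n$.
\end{cor}
\begin{proof}
The first claim holds because (iv) is equivalent to (i). By \eqref{E:Finite}, the components of the Auslander--Reiten quiver of $\cd_{sg}(\Lambda)$ are the translation quivers $\ZZ\bA_{m(c)-1}/\tau^{n(c)}$. Such a component consists of $m(c)-1$ orbits under $\tau$, each of size $n(c)$.
\end{proof}

The next application needs no finiteness condition. By Ingalls \& Thomas \cite{IT} and Br\"uning \cite{Bruening}, the thick subcategories of $\ul{\cf}_l=\cd^b(k\bA_{l-1})$ correspond to the noncrossing partitions $\sim$ of the cyclically ordered set $\ZZ/l$. The subcategory attached to $\sim$ consists of the direct sums of intervals $M[x,y)$ with $x\sim y$. For categories as in \eqref{E:Finite}, the following classification is due to K\"ohler \cite{Koehler}.

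\begin{cor}\label{C:Thick}
For every monomial algebra $\Lambda$, the thick subcategories of $\cd_{sg}(\Lambda)$ are in bijection with the families $(\sim_r)_{r\in R}$ of noncrossing partitions of the sets $\ZZ/l(r)$ such that
\[
x\sim_ry\quad\Longleftrightarrow\quad\phi_v(x)\sim_s\phi_v(y)\ \text{ for all overlaps }v\colon r\to s\text{ starting at }r.
\]
\end{cor}
\begin{proof}
By \eqref{E:Push}, these families correspond to the thick subcategories $\ct\subseteq\ul{\cf}$ with $\Phi^{-1}(\ct)=\ct$. The projection $\pi\colon\ul{\cf}\to\ul{\cf}/\Phi$ is a triangle functor which is bijective on objects, and $\pi\Phi\cong\pi$. So taking preimages under $\pi$ is an injective map from the thick subcategories of $\ul{\cf}/\Phi$ to the set of these $\ct$. It remains to show that $\pi(\ct)$ is thick for each such $\ct$.

Let $X,Y\in\ct$ and let $h\colon\pi Z\to\pi Y$ be a morphism such that every morphism $g$ with $hg=0$ factors through $\pi X$. We show that $Z\in\ct$. This covers extensions and, for $Y=0$, direct summands. Represent $h$ by a morphism $\Phi^nZ\to Y'$ in $\ul{\cf}$, where $Y'$ is a finite sum of objects $\Phi^jY$, and complete it to a triangle
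\[
Z'\xrightarrow{\ g\ }\Phi^nZ\longrightarrow Y'\longrightarrow Z'[1].
\]
Then $\pi g$ factors through $\pi X$. The degree zero part of such a factorization shows that, for large $i$, the morphism $\Phi^ig$ factors through a finite sum of objects $\Phi^jX$. Its cone lies in $\ct$ as well. So $\Phi^ig$ is both zero and invertible in the Verdier quotient by $\ct$. Hence $\Phi^{i+n}Z\in\ct$, and therefore $Z\in\ct$.
\end{proof}

\begin{ex}
Let $\Lambda$ be gentle. The overlaps are the links $\gamma\colon\alpha\beta\to\beta\gamma$, and at most one of them starts at each relation. So (iv) holds, and $\cc(\Lambda)$ is the set of repetition-free cycles of $Q$ with full relations. Each overlap has $\phi_\gamma(x)=x-1$. Thus $m(c)=2$ and $n(c)=|c|$. Since $\tau=[-1]$ in type $\bA_1$, formula \eqref{E:Finite} becomes Kalck's equivalence $\cd_{sg}(\Lambda)\cong\prod_c\cd^b(k)/[\,|c|\,]$.
\end{ex}

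\begin{ex}
Let $Q$ have arrows $a\colon1\to2$ and $b,b'\colon2\to1$, and let the relations be $b'a$ and $r=(ab)^ja$, where $j\geq1$. There are two overlaps: one from $b'a$ to $r$, and a loop $c=ba$ at $r$ with offset two. So (iv) holds. The periodic points of $\phi_c$ on $\ZZ/(2j+1)$ form the orbit $0\mapsto2j-1\mapsto2j-3\mapsto\dots\mapsto1\mapsto0$. Hence $m(c)=j+1$, $n(c)=1$ and $\cd_{sg}(\Lambda)\cong\ul{\md}\,k[t]/(t^{j+1})$.
\end{ex}

\begin{ex}\label{Ex:New}
Let $\Lambda=k\langle a,b\rangle/(b^2,ba,a^3)$. By Example \ref{Ex:Continued}, condition (iv) fails and $\cd_{sg}(\Lambda)$ is not Hom-finite. So $\Lambda$ is not singularly equivalent to a finite dimensional Gorenstein or Nakayama algebra. The factor $\cd^b(k\bA_2)$ is stable under $\Phi$, so $\cd^b(k\bA_2)/\tau=\ul{\md}\,k[t]/(t^3)$ is a full subcategory of $\cd_{sg}(\Lambda)$. It contains a non-zero, non-invertible morphism between objects with endomorphism ring $k$. Thus $\cd_{sg}(\Lambda)$ is not semisimple, and by \cite{Chen1,Chen2} it is not the singularity category of a quadratic monomial algebra either. By Corollary \ref{C:Thick}, it has exactly one thick subcategory other than $0$ and itself, namely $\ul{\md}\,k[t]/(t^3)$.
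\end{ex}

\section{Proof}\label{S:Proof}
\noindent
We begin with two formal properties of orbit categories.
\begin{itemize}
\item[(O1)] A functor $G$ on $\cf$ together with an isomorphism $\eta\colon G\to G\Phi$ extends to a functor $\overline{G}$ on $\cf/\Phi$. It sends the class of $g\colon\Phi^iX\to\Phi^jY$ to $(\eta_Y^{(j)})^{-1}\circ G(g)\circ\eta_X^{(i)}$, where $\eta^{(i)}\colon G\to G\Phi^i$ is the iterate of $\eta$.
\item[(O2)] As functors on $\cf$, all $\Hom_{\cf/\Phi}(-,Y)$ are left exact, and $\Hom_{\cf/\Phi}(P,-)$ is exact if $P$ is projective.
\end{itemize}
The functor in (O1) is well defined because $\eta$ is natural. Property (O2) follows from \eqref{E:Orbit}, because $\Phi$ is exact and preserves projectives.

Next, we describe walks as paths in $Q$.

\begin{lem}\label{L:Walks}
Concatenation of links is a bijection from the walks $r\to s$ to the paths $w$ in $Q$ such that $rw$ is a path ending with $s$. One walk from $r$ is an initial segment of another in $\Gamma$ if and only if this is so in $Q$.
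\end{lem}
\begin{proof}
No relation is a proper subpath of another. So the occurrences of relations in a path are ordered in the same way by their start points and by their end points, and no two of them share a start point or an end point. Let $rw$ end with $s$, and cut $w$ at the end points of all occurrences in $rw$. The pieces are links and form a walk $r\to s$.

Conversely, let $v_i\colon r_{i-1}\to r_i$ be links with $r_0=r$. An occurrence in $rv_1\ldots v_n$ whose last arrow lies in $v_i$ starts later than $r_{i-1}$. So it lies in $r_{i-1}v_i$ and equals $r_i$. Hence cutting $v_1\ldots v_n$ returns the given links. Both claims follow.
\end{proof}

From now on, we identify walks from a given relation with these paths. Let $J\subseteq A$ be a right ideal spanned by paths. A path in $J$ is \emph{minimal} if no proper initial subpath lies in $J$. Then $J=\bigoplus pA$, where $p$ runs through the minimal paths. For $r\in R$ and $x\geq0$, we define right ideals by
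\begin{align}
\begin{aligned}
J_r(x)&=\{z\in e_rA\mid r_{>x}\,z\in I\}&&\text{for }0\leq x\leq l(r),\\
J_r(x+l(r))&=J_r(x)I&&\text{for }x\geq0.
\end{aligned}
\end{align}
The two rules agree, since $J_r(0)=e_rA$ and $J_r(l(r))=e_rI$. We obtain a chain $J_r(0)\supseteq J_r(1)\supseteq\cdots$. Each member is spanned by paths and contains all sufficiently long paths of $e_rA$.

\begin{lem}\label{L:Ideals}
Let $r\in R$ and $x\geq0$.
\begin{itemize}
\item[(1)] If $x\geq1$, then $J_r(x)=\bigoplus_{v\colon r\to s}v\,J_s(\phi_v(x))$, where $v$ runs through the links from $r$.
\item[(2)] The minimal paths of $J_r(x)$ are the walks $w$ from $r$ with $\phi_w(x)=0$. A walk $w$ from $r$ lies in $J_r(x)$ if and only if $\phi_w(x)\leq0$.
\item[(3)] If $w\colon r\to s$ is a walk with $\phi_w(x)\geq0$, then $J_r(x)\cap wA=w\,J_s(\phi_w(x))$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Multiplication by powers of $I$ reduces the claim to $1\leq x\leq l(r)$. If a path $z$ lies in $J_r(x)$, then $rz$ contains a second occurrence of a relation. So $z=vz'$ for a unique link $v\colon r\to s$, and we have to decide for which $z'$ the path $r_{>x}vz'$ lies in $I$. If $x\leq d(v)$, then $r_{>x}v$ contains $s$, so this holds for all $z'\in e_sA=J_s(0)$. If $x>d(v)$, then $r_{>x}v=s_{>x-d(v)}$, so it holds exactly for $z'\in J_s(x-d(v))$.

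(2) The only minimal path of $J_r(0)$ is trivial, and by \eqref{E:Sign} so is the only walk with $\phi_w(0)=0$. For $x\geq1$, part (1) shows that the minimal paths are the $vz'$ with $z'$ minimal in $J_s(\phi_v(x))$. The first claim follows by induction on the length of the path. By Lemma \ref{L:Walks}, a walk $w$ therefore lies in $J_r(x)$ if and only if $\phi_u(x)=0$ for some initial segment $u$ of $w$. By \eqref{E:Sign}, this is equivalent to $\phi_w(x)\leq0$.

(3) By \eqref{E:Sign}, we have $\phi_u(x)\geq1$ for all proper initial segments $u$ of $w$. So we can apply (1) repeatedly.
\end{proof}

We will also use the following theorem of Zimmermann Huisgen \cite[Theorem I]{ZH}.
\begin{itemize}
\item[(Z)] For every $M\in\md\Lambda$, the module $\Omega^2M$ is isomorphic to a direct sum of right ideals $p\Lambda$ generated by paths.
\end{itemize}

\subsection{Proof of part (a)}\mbox{}

\smallskip\noindent
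\emph{Step 1: a Frobenius model for $\cd_{sg}(\Lambda)$.}
This step is a variant of \cite[Proposition A]{CW2}. Since $A$ is hereditary, $I$ is projective as a left and as a right $A$-module. So $F=-\otimes_AI$ is an exact endofunctor of $\md\Lambda$, and $F\Lambda=I/I^2$ is a projective $\Lambda$-module. For right ideals $JI\subseteq J'\subseteq J$ of $A$, we have $F(J/J')=JI/J'I$.

For $M\in\md\Lambda$, let $L=M\otimes_kA$ and let $K$ be the kernel of the multiplication $L\to M$. Both are finitely generated projective $A$-modules, and $FM=LI/KI$. We get Gruenberg's exact sequence
\begin{align}\label{E:Gruenberg}
0\longrightarrow FM\longrightarrow K/KI\longrightarrow L/LI\longrightarrow M\longrightarrow0.
\end{align}
It is natural in $M$, and its middle terms are projective over $\Lambda$. Hence $F\cong\Omega^2$ on $\ul{\md}\,\Lambda$ and $F\cong[-2]$ on $\cd_{sg}(\Lambda)$.

Let $\cs$ be the category with objects $(M,i)$, where $M\in\md\Lambda$ and $i\in\ZZ$, and with
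\[
\Hom_\cs\bigl((M,i),(M',j)\bigr)=\varinjlim_N\Hom_\Lambda(F^{N-i}M,F^{N-j}M').
\]
This is the direct limit of copies of $\md\Lambda$ along $F$, and $(M,i)\cong(FM,i+1)$. As $F$ is exact, $\cs$ is abelian, the functors $M\mapsto(M,i)$ are exact, and up to isomorphism every short exact sequence of $\cs$ comes from one in $\md\Lambda$. As $F$ preserves projectives, $\cs$ has enough projectives, and they are the objects isomorphic to $(P,i)$ with $P$ projective.

By \eqref{E:Gruenberg}, every object of $\cs$ embeds into a projective one. Let $0\to P\to M'\to M\to0$ be exact in $\md\Lambda$, with $P$ projective. Since $F\cong\Omega^2$, the epimorphism $FM'\to FM$ is invertible in $\ul{\md}\,\Lambda$, and therefore splits. So the projectives of $\cs$ are injective, and $\cs$ is Frobenius.

For a Frobenius category, the natural functor $\ul{\cs}\to\cd^b(\cs)/K^b(\proj\cs)$ is a triangle equivalence \cite{KV}. Bounded complexes over $\cs$, chain maps and homotopies all come from a finite stage of the direct limit, and so do bounded acyclic complexes and bounded complexes of projectives. Hence $\cd^b(\cs)/K^b(\proj\cs)$ is the direct limit of copies of $\cd_{sg}(\Lambda)$ along $F$. Since $F\cong[-2]$ is an equivalence, $M\mapsto(M,0)$ induces a triangle equivalence
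\begin{align}\label{E:Model}
\cd_{sg}(\Lambda)\cong\ul{\cs}.
\end{align}

\smallskip\noindent
\emph{Step 2: a functor $\cf/\Phi\to\cs$.}
Let $r\in R$. For a finitely generated graded $k[t]$-module $X$ concentrated in degrees $\geq0$, consider the right $A$-module
\[
T_rX=\Bigl(\,\bigoplus_{x\geq0}X_x\otimes_kJ_r(x)\Bigr)\Big/\bigl\langle\,t\xi\otimes z-\xi\otimes z\ \big|\ \xi\in X_x,\ z\in J_r(x+1)\,\bigr\rangle .
\]
The functor $T_r$ is right exact. It sends the inclusion of projectives $t^yk[t]\subseteq t^xk[t]$ to the inclusion $J_r(y)\subseteq J_r(x)$. So its first left derived functor vanishes on intervals, and
\begin{align}\label{E:Tinterval}
T_rM[x,y)=J_r(x)/J_r(y)\qquad(0\leq x\leq y\leq x+l(r)).
\end{align}
This is a finite dimensional $\Lambda$-module, which is projective if $y=x+l(r)$. By (F1), the $T_r$ add up to an exact functor $T_0$ from the objects of $\cf$ concentrated in degrees $\geq0$ to $\md\Lambda$. It preserves projectives.

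Let $\Sigma$ be the automorphism of $\cf$ which raises degrees by $l(r)$ in the factor $r$. It commutes with $\Phi$. We have natural maps
\begin{align*}
\sigma\colon FT_0X&\longrightarrow T_0\Sigma X,&(\xi\otimes z)\otimes z'&\longmapsto\xi\otimes zz',\\
\mu\colon T_0\Phi X&\longrightarrow T_0X,&\xi\otimes z&\longmapsto\xi\otimes vz\quad\text{on the summand of }v.
\end{align*}
For $\mu$, we require $X$ to be concentrated in degrees $\geq1$. Then $\Phi X$ is concentrated in degrees $\geq0$ by \eqref{E:Sign}, and $\mu$ is well defined because $vJ_s(y)\subseteq J_r(\phi_v^\flat(y))$ by Lemma \ref{L:Ideals}(1). Both maps are invertible on intervals, by \eqref{E:Tinterval} and Lemma \ref{L:Ideals}(1). So they are isomorphisms. They commute with each other, since one multiplies on the right and the other on the left.

For any $X\in\cf$, put $TX=(T_0\Sigma^NX,N)\in\cs$ with $N$ large, and use $\sigma$ to identify the objects obtained for different $N$. This defines an exact functor $T\colon\cf\to\cs$ which preserves projectives, and $\mu^{-1}$ defines an isomorphism $T\to T\Phi$. By (O1), we obtain $\overline{T}\colon\cf/\Phi\to\cs$.

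\smallskip\noindent
\emph{Step 3: $\overline{T}$ is fully faithful.}
By (O2) and the exactness of $T$, we may use projective presentations, first of $X$ and then of $Y$, to reduce the bijectivity of $\overline{T}$ on $\Hom_{\cf/\Phi}(X,Y)$ to the case of projectives. So let
\[
P=M_r[x,x+l(r)),\qquad P'=M_{r'}[x',x'+l(r')).
\]
For large $N$, put $x_N=x+Nl(r)$, $x'_N=x'+Nl(r')$, $J_N=J_r(x_N)$ and $J'_N=J_{r'}(x'_N)$. Then
\begin{align}\label{E:Target}
\Hom_\cs(TP,TP')=\varinjlim_N\Hom_\Lambda\bigl(J_N/J_{N+1},\,J'_N/J'_{N+1}\bigr).
\end{align}
If an element at stage $N$ is induced by an $A$-linear map $J_N\to J'_N$, then its image at stage $N+1$ is induced by the restriction of this map to $J_{N+1}=J_NI$.

Let $w\colon r\to s$ and $w'\colon r'\to s$ be walks with $\phi_w(x)\geq\phi_{w'}(x')$. The inclusion $t^{\phi_w(x)}k[t]\subseteq t^{\phi_{w'}(x')}k[t]$ induces a map $\phi_{w*}P\to\phi_{w'*}P'$. We extend it by zero to a map $\Phi^{|w|}P\to\Phi^{|w'|}P'$ and denote its class by $[w,w']$. These classes span $\Hom_{\cf/\Phi}(P,P')$, and
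\begin{align}
[w,w']&=\sum_v\,[wv,w'v],\quad\text{where $v$ runs through the links from $s$},\label{E:CK}\\
[w,w']&=0\quad\text{if }\ \phi_w(x)\geq\phi_{w'}(x')+l(s).\label{E:Zero}
\end{align}
For paths $p,q$ with the same end point, let $\theta_{p,q}$ be the linear operator on $A$ which sends $pz$ to $qz$ and kills all paths that do not begin with $p$. (It imitates the element $qp^*$ of a Leavitt path algebra.) By the definition of $\mu$, the morphism $\overline{T}[w,w']$ is induced by $\theta_{w,w'}$ at all large stages $N$.

\emph{Surjectivity.} Stage $N$ of \eqref{E:Target} is spanned by the maps induced by $\theta_{p,q}$, where $p$ is a minimal path of $J_N$ and $q\in J'_N$ is a path with $e_q=e_p$. On $J_{N+1}$, we have $\theta_{p,q}=\sum_z\theta_{pz,qz}$, where $z$ runs through the minimal paths of $e_pI$. Each $z$ ends with some relation $s$. So $pz\colon r\to s$ and $qz\colon r'\to s$ are walks, by Lemma \ref{L:Walks}. Moreover, $pz$ is minimal in $J_{N+1}$ and $qz\in J'_{N+1}$. Lemma \ref{L:Ideals}(2) gives
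\[
\phi_{pz}(x_{N+1})=0\geq\phi_{qz}(x'_{N+1}).
\]
Subtracting $(N+1)l(s)$, we get $\phi_{pz}(x)\geq\phi_{qz}(x')$. So $\sum_z[pz,qz]$ is defined, and it is a preimage of the given map.

\emph{Injectivity.} Let $g=\sum\lambda_{w,w'}[w,w']$ be a sum over distinct pairs, with non-zero coefficients, such that $\overline{T}g=0$. By \eqref{E:CK}, we may assume that $|w'|$ is the same in all terms. For all large $N$, the operator $\sum\lambda_{w,w'}\theta_{w,w'}$ maps $J_N$ into $J'_{N+1}$.

Let $p\in J_N$ be a path. The non-zero paths among the $\theta_{w,w'}(p)$ are pairwise distinct. Indeed, such a path determines $w'$, since none of the $w'$ is a proper initial subpath of another, and its length then determines the initial subpath $w$ of $p$. As $J'_{N+1}$ is spanned by paths, each single $\theta_{w,w'}$ in the sum maps $J_N$ into $J'_{N+1}$.

Fix one pair $(w,w')$, ending at $s$, and take $N$ so large that $a=\phi_w(x_N)$ and $b=\phi_{w'}(x'_{N+1})$ are non-negative. By Lemma \ref{L:Ideals}(3), we have $J_s(a)\subseteq J_s(b)$. Choose $n$ such that all walks $u\colon s\to s'$ with $|u|=n$ lie in $J_s(a)$. By Lemma \ref{L:Ideals}(2), such a walk has an initial segment $u_0\in J_s(a)$ with $\phi_{u_0}(a)=0$. Since $u_0\in J_s(b)$, we also have $\phi_{u_0}(b)\leq0$. By monotonicity, $\phi_u(a)\geq\phi_u(b)$, that is,
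\[
\phi_{wu}(x)\geq\phi_{w'u}(x')+l(s').
\]
Now \eqref{E:CK} and \eqref{E:Zero} give $[w,w']=\sum_{|u|=n}[wu,w'u]=0$. Thus $g=0$.

\smallskip\noindent
\emph{Step 4: $\overline{T}$ is dense.}
Let $i\in\ZZ$ and $0\leq x\leq l(r)$. By \eqref{E:Tinterval},
\begin{align}\label{E:Ideal}
T\Sigma^{-i}M_r[0,x)\cong(e_rA/J_r(x),\,i)\cong(r_{>x}\Lambda,\,i).
\end{align}
For $x=l(r)$, this is $(e_r\Lambda,i)$. For a vertex $e$, the module $F(e\Lambda)=eI/eI^2$ is a direct sum of modules $e_r\Lambda$, because the minimal paths of $eI$ end with relations. So the essential image contains all projectives.

Let $p\notin I$ be a path. Then $\Omega(p\Lambda)=\bigoplus u\Lambda$, where $u$ runs through the paths outside $I$ which are minimal with $pu\in I$. Here $pu$ ends with a relation $r$, which is longer than $u$ because $u\notin I$. So $u=r_{>x}$ for some $x$. By (Z), applied to $\Omega M$, every fourth syzygy $\Omega^4M$ is therefore a direct sum of modules $r_{>x}\Lambda$. By \eqref{E:Gruenberg}, $F^2M$ is the direct sum of $\Omega^4M$ and a projective module. Hence $(M,i)\cong(F^2M,i+2)$ lies in the essential image.

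\smallskip
We have shown that $\overline{T}$ is an equivalence. So $\cf/\Phi$ is abelian and Frobenius, and the projection from $\cf$ is exact and preserves projectives. Every object is a quotient of a projective of $\cf$. Hence the stable category is obtained by factoring out the projectives of $\cf$, and by \eqref{E:Orbit} the result is $\ul{\cf}/\Phi$. Together with \eqref{E:Model} and \eqref{E:Ideal}, this proves part (a). \qed

\medskip
The following consequence is used in both remaining parts.

\begin{lem}\label{L:Exact}
In \textup{(O1)}, suppose that $G$ is an exact functor to an abelian category and preserves projectives. Then $\overline{G}$ has the same properties.
\end{lem}
\begin{proof}
By part (a), every object of $\cf/\Phi$ has a projective resolution coming from $\cf$, and $\overline{G}$ sends it to a resolution. By homotopy invariance, the same is true of all projective resolutions. Now the horseshoe lemma shows that $\overline{G}$ is exact. Finally, every projective of $\cf/\Phi$ is a direct summand of a projective of $\cf$.
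\end{proof}

\subsection{Proof of part (b)}
Write $\Phi=\Psi\oplus\Pi$, where $\Psi$ is the sum over the overlaps, so that $\Pi$ takes projective values. The pair $(\cf,\Psi)$ is determined by the data in (b), and $\ul{\cf}/\Phi=\ul{\cf}/\Psi$ as $k$-linear categories. We have to recover the triangulated structure from $(\cf,\Psi)$.

Let $\cp\subseteq\cf/\Psi$ be the full subcategory on the projectives of $\cf$. Let $\cm$ be the abelian category of contravariant functors from $\cp$ to vector spaces, and put $HX=\Hom_{\cf/\Psi}(-,X)|_\cp$. Property (O2) also holds for $\Psi$. So $H$ is exact on $\cf$, and it preserves projectives. By Yoneda's lemma and projective presentations, $H\colon\cf/\Psi\to\cm$ is fully faithful. A map $HX\to HY$ which factors through a projective of $\cm$ factors through $HP\to HY$, where $P\to Y$ is a projective cover in $\cf$. So $H$ induces a fully faithful functor $\ul{\cf}/\Psi\to\ul{\cm}$ into the projectively stable category.

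Consider the exact functor $G=H\oplus\bigoplus_{n\geq0}H\Pi\Phi^n$ from $\cf$ to $\cm$. All summands except the first take projective values. The canonical isomorphism $H\cong H\Psi$ gives
\[
G\ \cong\ H\Psi\oplus H\Pi\oplus\bigoplus_{n\geq1}H\Pi\Phi^n\ =\ G\Phi .
\]
By Lemma \ref{L:Exact}, $\overline{G}\colon\cf/\Phi\to\cm$ is exact and preserves projectives. On stable categories, it agrees with $H$. So the full embedding $H\colon\ul{\cf}/\Phi\to\ul{\cm}$ commutes with $\Omega$ and sends triangles to triangles of the standard left triangulated structure on $\ul{\cm}$, see \cite{BM}. In $\ul{\cm}$, a triangle $\Omega Z\to X\to Y\to Z$ is determined up to isomorphism by its last morphism. So every triangle with terms in the essential image comes from a triangle of $\ul{\cf}/\Phi$. Therefore $\cd_{sg}(\Lambda)$ is triangle equivalent to the essential image of $H$, with the structure inherited from $\ul{\cm}$. This depends only on $(\cf,\Psi)$. \qed

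\subsection{Proof of part (c)}
Clearly, (v) implies (i) and (ii).

\smallskip\noindent
\emph{Conditions \textup{(i)} and \textup{(iii)} are equivalent.}
By \cite{KV}, any two objects of $\cd_{sg}(\Lambda)$ become modules $M,M'$ after a common shift, and the space of morphisms between them is $\varinjlim\ul{\Hom}_\Lambda(\Omega^iM,\Omega^iM')$. So (iii) implies (i). Assume (i). The number of indecomposable summands of $\Omega^iM$ of infinite projective dimension is at most $\dim\End_{\cd_{sg}(\Lambda)}(M)$. For $i\geq2$, all indecomposable summands of $\Omega^iM$ are among the finitely many modules $p\Lambda$, by (Z). Those of finite projective dimension are therefore killed by $\Omega^j$, for some $j$ independent of $i$. Hence $\dim\Omega^{i+j}M$ is bounded.

\smallskip\noindent
\emph{Each of \textup{(i)} and \textup{(ii)} implies \textup{(iv)}.}
A non-projective interval $X=M_r[x,y)$ determines the chord $\{x,y\}$. By \eqref{E:Orbit}, $X$ vanishes in $\ul{\cf}/\Phi$ if and only if $\Phi^nX$ is projective for some $n$. By \eqref{E:Push}, this happens exactly when its chord is not in $\Delta$. So, for every $n$, we have a decomposition into non-zero objects
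\begin{align}\label{E:Decomp}
X\cong\bigoplus_w\phi_{w*}X\qquad\text{in }\ul{\cf}/\Phi,
\end{align}
where $w$ runs through the labels of the paths of length $n$ in $\Delta$ starting at the chord of $X$. If (iv) fails at this chord, then we may go round a cycle any number of times before we leave by a second arrow. The number of summands in \eqref{E:Decomp} is then unbounded, which contradicts both (i) and (ii).

\smallskip\noindent
\emph{Condition \textup{(iv)} implies \textup{(v)}.}
Let $c\colon r\to r$ belong to $\cc(\Lambda)$. We call a non-projective interval $M_r[x,y)$ \emph{$c$-periodic} if $x,y\in B_c$. Its chord lies on a closed path of $\Delta$ labelled by a power of $c$. By (iv), only one infinite path starts at this chord, and its label is $c^\infty=ccc\ldots$. In particular, the chord determines $c$, and $\cc(\Lambda)$ is finite.

Every object of $\ul{\cf}/\Phi$ is a direct sum of periodic intervals. Indeed, a long path in $\Delta$ reaches a cycle and, by (iv), stays on it. So \eqref{E:Decomp} reduces us to an interval whose chord lies on a cycle of $\Delta$. Using \eqref{E:Decomp} again, we move along this cycle until its label is a power of one of our chosen primitive cycles $c$. Then both end points are periodic under $\phi_c$, and $c\in\cc(\Lambda)$.

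Now we construct the equivalence. Fix $c\colon r\to r$ in $\cc(\Lambda)$, write $l=l(r)$, $m=m(c)$, $n=n(c)$, and take $\iota$ as in \eqref{E:Rotation}. Then $\iota(x+m)=\iota(x)+l$. Since $\phi_c^{\,l}(\ZZ)\subseteq B_c$, we can define a weakly increasing map $\rho(x)=\iota^{-1}(\phi_c^{\,l}(x))+ln$. It satisfies
\[
\rho(x+l)=\rho(x)+m,\qquad\rho(\iota(x))=x,\qquad\rho(\phi_c(x))=\rho(x)-n .
\]
The functor $G_c=U\rho_*\colon\cf_l\to\md N_{m,n}$ is exact and preserves projectives, and the last formula identifies $G_c\phi_{c*}$ with $G_c$. For $s\in R$, let $W_c(s)$ be the set of walks $s\to r$ which are not of the form $w'c$. For $X$ in the factor $s$ of $\cf$, we define the possibly infinite dimensional module
\[
E_cX=\bigoplus_{w\in W_c(s)}G_c\phi_{w*}X\ \in\ \Md N_{m,n}.
\]
The summands of $E_c\Phi X$ are indexed by the walks $vw$, where $v\colon s\to s'$ is a link and $w\in W_c(s')$. These are the non-trivial walks in $W_c(s)$ and, if $s=r$, the walk $c$. We match $c$ with the trivial walk, using $G_c\phi_{c*}=G_c$. This gives an isomorphism $\eta\colon E_c\to E_c\Phi$. By Lemma \ref{L:Exact}, the functors $\overline{E}_c$ induce a triangle functor
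\[
E\colon\ \ul{\cf}/\Phi\longrightarrow\prod_{c\in\cc(\Lambda)}\ul{\Md}\,N_{m(c),n(c)}.
\]

Let $X$ be $c$-periodic, and suppose that a summand $G_{c'}\phi_{w*}X$ of $E_{c'}X$ is not projective. Since $G_{c'}\phi_{c'*}=G_{c'}$, none of the intervals $(\phi_{c'*})^j\phi_{w*}X$ is projective. So $w(c')^\infty$ labels an infinite path starting at the chord of $X$, and $w(c')^\infty=c^\infty$. As $c$ and $c'$ are chosen representatives of primitive cycles, it follows that $c'=c$ and that $w$ is a power of $c$. By the definition of $W_c$, the walk $w$ is trivial. Thus $EX=G_cX$, placed in the factor $c$.

The $c$-periodic intervals are the $X=\iota_*X'$, where $X'\in\cf_m$ is a non-projective interval, and $G_cX=UX'$. The modules $UX'$ are exactly the indecomposable non-projective $N_{m,n}$-modules. So $E$ kills no non-zero object, and its essential image is $\prod_c\ul{\md}\,N_{m(c),n(c)}$.

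To see that $E$ is full, it suffices to consider two intervals $X=\iota_*X'$ and $Y=\iota_*Y'$ which are periodic for the same $c$. The space $\Hom(UX',UY')$ is spanned by maps $Uh$, where $h\colon\tau^{-in}X'\to\tau^{-jn}Y'$ is a morphism in $\cf_m$ and $i,j\geq0$. By \eqref{E:Rotation}, $\iota_*h$ is a map $\phi_{c^i*}X\to\phi_{c^j*}Y$. Extending it by zero to $\Phi^{i|c|}X\to\Phi^{j|c|}Y$, we get a morphism $g\colon X\to Y$ in the orbit category. The iterate $\eta^{(i|c|)}$ identifies the summand $G_cX$ with $G_c\phi_{c^i*}X$, and similarly for $Y$. Hence $Eg=G_c\iota_*h=Uh$.

Faithfulness follows by an argument of Rickard \cite{Rickard}. Let $Eg=0$, and complete $g$ to a triangle $X\xrightarrow{g}Y\xrightarrow{f}Z\to X[1]$. Then $Ef$ is a split monomorphism. Since $E$ is full, $E(f'f)$ is the identity for some $f'$. The cone of $f'f$ is killed by $E$, so it is zero. Thus $f'f$ is invertible and $g=0$. This proves (v) and finishes the proof of Theorem \ref{T:Main}. \qed

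\end{document}
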